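# A short proof of Hamenstädt's theorem on typical periodic Teichmüller geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamenstädt proved that the homology action of a typical periodic orbit of the Teichmüller flow has eigenvalues governed by the Lyapunov exponents, a totally real trace field of degree $g$, and maximal Galois group. We give a short proof for every component of every stratum of abelian differentials. It uses no closing lemma, no shadowing, no train tracks or symbolic coding, and no classification of components.

## 1. Introduction

Let $\mathcal Q$ be a component of a stratum of area one abelian differentials on a closed surface $S$ of genus $g\ge2$. Let $\Phi^t$ be the Teichmüller flow, $\lambda$ the Masur–Veech probability measure, and $h$ its entropy. The number of periodic orbits $\gamma$ of length $\ell(\gamma)\le R$ is asymptotic to $e^{hR}/(hR)$. A set of periodic orbits is *typical* if its counting function has the same asymptotics. Equivalently, it omits only $o(e^{hR}/R)$ orbits of length at most $R$.

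A periodic orbit determines a pseudo-Anosov class up to conjugacy. Let $A(\gamma)\in \mathrm{Sp}(2g,\mathbb Z)$ be its action on homology. Write the moduli of the eigenvalues as $e^{\pm\alpha_i(\gamma)\ell(\gamma)}$, with $1=\alpha_1\ge\dots\ge\alpha_g\ge0$. The *trace field* of $\gamma$ is $\mathbb Q(e^{\ell(\gamma)}+e^{-\ell(\gamma)})$. The *Galois group* of $\gamma$ is that of the characteristic polynomial of $A(\gamma)$. It embeds in
$$W_g=(\mathbb Z/2)^g\rtimes S_g .$$
Let $1=\kappa_1>\dots>\kappa_g>0$ be the positive Lyapunov exponents of the Kontsevich–Zorich cocycle for $\lambda$.

**Theorem** (Hamenstädt [H1, Theorem 1]).

1. *For every $\varepsilon>0$, the orbits with $|\alpha_i(\gamma)-\kappa_i|<\varepsilon$ for all $i$ are typical.*
2. *The orbits whose trace field is totally real of degree $g$ and whose Galois group is $W_g$ are typical.*

We prove this theorem in full. The paper [H1] also contains finiteness theorems for affine invariant submanifolds, proved independently in [EFW]. Those are separate results and are not treated here.

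### Previous work

The proof in [H1] constructs enough good orbits to account for the whole asymptotic count, so it must keep track of sharp constants. It uses:

- a closing lemma with precise measure estimates from [H2];
- a shadowing property;
- a train track computation of local monodromy, following the Kontsevich–Zorich classification of components;
- equidistribution of periodic orbits modulo primes, proved using multiple mixing;
- Rivin's sieve [Ri].

Part (1) was published in [H3], for general continuous integrable cocycles. Other results now cover the monodromy step. Rauzy–Veech groups were determined in [AMY, Gu], and their Zariski density also follows from [BDGGS] together with [Fi]. These works use Rauzy–Veech induction or Hodge theory. I know of no other proof of the full theorem.

### What is new

We bound the number of bad orbits from above. Constant factors then do not matter, and no periodic orbit has to be constructed.

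- **Transfer (§3).** A periodic orbit of length $\ell$ is accompanied by a set of measure at least $\mathrm{const}\cdot e^{-h\ell}$ whose points return with the same mapping class. This is a linear computation in period coordinates. It reduces both parts of the theorem to statements about $\lambda$.
- **Eigenvalues (§5).** Mixing and a trace estimate turn the norm growth given by Oseledets' theorem into eigenvalue growth.
- **Monodromy (§6).** Mixing on finite covers means that only the global monodromy group is needed. We compute it modulo large primes from the rows and columns of square-tiled surfaces, by one argument for all components.

Relating periodic orbits to mixing is Margulis's idea [Mar], and §4 is a version of Hopf's argument. Mixing laws of large numbers for norms of cocycles appear in [AF]. Cylinder twists are a standard source of monodromy; see [H1, Ca]. The sieve in §7 follows [Ch, Ri, JKZ], and we include its proof.

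### Results used

**(A)** The Masur–Veech measure is finite, $\mathrm{SL}(2,\mathbb R)$-invariant, and ergodic for $\Phi^t$ [Mas, Ve].

**(B)** Oseledets' theorem applies to the Kontsevich–Zorich cocycle, and the exponents $\pm\kappa_i$ are distinct [AV].

**(C)** The number of periodic orbits of length at most $R$ is asymptotic to $e^{hR}/(hR)$. Moreover, for each $\eta>0$ there is a compact $K\subset\mathcal Q$ such that, for large $R$, at most $\eta e^{hR}/R$ of these orbits spend more than half their time outside $K$ [EMR, H2]. In fact [EMR] gives an exponentially smaller bound.

These are background results in [H1] as well. None of them concerns the homology action of periodic orbits. We also use the continuity of a norm from [AGY], and classical theorems named where they are applied. No lemma of [H1] or [H3] is used.

## 2. Setting

Let $\Sigma\subset S$ mark the zeros. Let $M$ be a connected component, lying over $\mathcal Q$, of the space of differentials of arbitrary area marked by $(S,\Sigma)$. Let $G$ be its stabilizer in the mapping class group of $(S,\Sigma)$. The action of $G$ on $M$ is properly discontinuous, is free off a null set, and commutes with $\mathrm{GL}^+(2,\mathbb R)$. Let $M_1$ be the area one locus and $\pi:M\to M_1$ the rescaling map. Then $\mathcal Q=M_1/G$.

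Put $H=H^1(S,\Sigma;\mathbb R)$, which has dimension $h$. The period map
$$q\mapsto(x,y)=([\operatorname{Re}q],[\operatorname{Im}q])\in H\times H$$
is a $G$-equivariant local homeomorphism, and $\Phi^t(x,y)=(e^tx,e^{-t}y)$. The lift of $\lambda$ to $M_1$ is
$$\lambda(E)=\operatorname{vol}\{sq:q\in E,\ 0<s\le1\},$$
where vol is suitably normalized Lebesgue measure in period coordinates. So if all surfaces in $D\subset M$ have area at most $4$, then $\lambda(\pi D)\ge4^{-h}\operatorname{vol}(D)$.

**The norm.** For $w\in H\otimes\mathbb C$ put
$$\|w\|_q=\sup_\sigma\frac{|w(\sigma)|}{|q(\sigma)|},$$
where $\sigma$ runs over the saddle connections of $q$. This is a norm depending continuously on $q$ [AGY, §2.2]. It defines a path metric $d$ on $M$, invariant under $G$ and under rescaling. The flow preserves saddle connections and changes their lengths by a factor of at most $e^{|t|}$. Hence
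$$\|w\|_{\Phi^tq}\le e^{|t|}\|w\|_q. \tag{1}$$

**Boxes.** A *box* is a relatively compact open subset of $M$ that the period map identifies with a product $X\times Y$ of convex sets. It is an *$r$-box* if all line segments in it have length at most $r$. For every $r>0$, each point lies in arbitrarily small $r$-boxes. The derivative of $\Phi^t$ multiplies imaginary tangent vectors by $e^{-t}$, and that of $\Phi^{-t}$ does the same to real ones. So (1) gives, for points of an $r$-box and all $t\ge0$,
$$d\big(\Phi^t(x,y),\Phi^t(x,y')\big)\le r,\qquad d\big(\Phi^{-t}(x,y),\Phi^{-t}(x',y)\big)\le r. \tag{2}$$

We use the following consequence of Fubini's theorem twice.

**(F)** If $Z\subset M$ is conull, then for almost every pair $(x,y),(x',y')$ in a box, the three points $(x,y)$, $(x,y')$, $(x',y')$ lie in $Z$.

**Axes.** The *axis* of $\varphi\in G$ is the set of $q\in M_1$ such that $\Phi^\ell q=\varphi q$ for some $\ell>0$. If it is nonempty, then $\varphi$ is pseudo-Anosov with dilatation $e^\ell$, and we write $\ell=\ell(\varphi)$. By uniqueness of the invariant foliations, the axis consists of the flow lines of $q$ and $-q$.

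We say that $\varphi$ *represents* a periodic orbit $\gamma$ if its axis contains a lift of $\gamma$ and $\ell(\varphi)=\ell(\gamma)$. For orbits in the orbifold locus, representatives need not be conjugate. Our proof applies to every choice.

For $q$ on the axis we have $\|\varphi^{\pm1}w\|_q=\|w\|_{\Phi^{\mp\ell}q}$. So (1) gives
$$\|\varphi^{\pm1}w\|_q\le e^{\ell}\|w\|_q. \tag{3}$$
Since also $\varphi x=e^\ell x$, the spectral radius of $\varphi$ on $H^1(S;\mathbb R)$ is $e^\ell$. The actions of $\varphi^{\pm1}$ on absolute homology and cohomology are symplectic, so they all have the same characteristic polynomial.

## 3. From returns to periodic orbits

For $V\subset M_1$ and $B\subset G$, define
$$m_t(V,B)=\sum_{\varphi\in B}\lambda(V\cap\Phi^{-t}\varphi V).$$
If $V$ is relatively compact, this is bounded in $t$ by proper discontinuity. Call $B$ *negligible* if every point of $M_1$ has a neighbourhood $V$ with $m_t(V,B)\to0$ as $t\to+\infty$.

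**Proposition 1.** *If $B$ is negligible and invariant under conjugation, then only $o(e^{hR}/R)$ periodic orbits of length at most $R$ have a representative in $B$.*

*Proof.* For $U\subset M_1$, let $n(U,R)$ be the number of $\varphi\in B$ with $\ell(\varphi)\le R$ whose axis meets $U$.

*Step 1: every $q_0\in M_1$ has a neighbourhood $U$ with $n(U,R)=o(e^{hR})$.*

Take a relatively compact neighbourhood $V$ of $q_0$ with $m_t(V,B)\to0$. Choose a box $\Omega\ni q_0$ on which the area is at most $4$, and $0<\delta<1$, such that $\Phi^s\pi\Omega\subset V$ for $0\le s\le\delta$. By continuity of the norm, there are a neighbourhood $U$ of $q_0$ and constants $\rho,b>0$ such that, for every $q=(x,y)\in U$, the set
$$\Delta_q=\{(x+u,\,y+v):\|u\|_q,\|v\|_q<\rho\}$$
lies in $\Omega$ and has volume at least $b$.

Suppose the axis of $\varphi$ passes through $q\in U$, and put $\ell=\ell(\varphi)$. Consider
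$$D=\{(x+e^{-\ell}\varphi u,\ y+v):\|u\|_q,\|v\|_q<\rho\}.$$
By (3), $D\subset\Delta_q$. Since $\varphi$ preserves a lattice in $H$, its determinant is $\pm1$. Thus $\operatorname{vol}(D)\ge be^{-h\ell}$.

The map $F=\varphi^{-1}\Phi^\ell$ fixes $q$. It sends the displayed point of $D$ to a point with periods
$$(x+u,\ y+e^{-\ell}\varphi^{-1}v).$$
By (3), these are the periods of a point of $\Delta_q$. So we have two continuous maps $D\to M$ with the same periods: the map $F$, and the map into $\Delta_q$ given by this formula. They agree at $q$, the set $D$ is connected, and the period map is a local homeomorphism. Hence they agree on $D$, and $F(D)\subset\Omega$.

It follows that $\pi D\subset V$ and, for $\ell\le t\le\ell+\delta$,
$$\Phi^t\pi D=\varphi\,\Phi^{t-\ell}\pi F(D)\subset\varphi V.$$
Therefore
$$\int_\ell^{\ell+\delta}e^{ht}\lambda(V\cap\Phi^{-t}\varphi V)\,dt\ge4^{-h}b\delta .$$
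Summing over $\varphi$ gives
$$n(U,R)\le\frac{4^h}{b\delta}\int_0^{R+1}e^{ht}m_t(V,B)\,dt=o(e^{hR}).$$

*Step 2: counting orbits.*

Call an orbit bad if it has a representative in $B$. Fix $\eta>0$ and take $K$ from (C). Choose a compact $\tilde K\subset M_1$ whose image contains $K$. By Step 1 and compactness, $n(\tilde K,R)=o(e^{hR})$.

Flow lines project to unit speed geodesics in Teichmüller space, so the time an axis spends in $\tilde K$ is uniformly bounded. By conjugation invariance, each point of $K$ on a bad orbit of length at most $R$ lifts to a point of $\tilde K$ on an axis counted by $n(\tilde K,R)$. So the total time these bad orbits spend in $K$ is $o(e^{hR})$.

An orbit of length at least $R/2$ that spends at least half its time in $K$ contributes at least $R/4$ to this total. So there are $o(e^{hR}/R)$ such bad orbits. By (C), the remaining orbits of length at most $R$ number at most $\eta e^{hR}/R+O(e^{hR/2})$. Since $\eta$ is arbitrary, the proposition follows. ∎

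## 4. Mixing on finite covers

**Lemma 2.** *Let $G'$ be a normal subgroup of finite index in $G$, and let $a\in G$. For relatively compact Borel sets $E,E'\subset M_1$,*
$$\lim_{t\to\infty}\ \sum_{\varphi\in G'a}\lambda(E\cap\Phi^{-t}\varphi E')=\frac{\lambda(E)\lambda(E')}{[G:G']}.$$

*Proof.* The space $\mathcal Q'=M_1/G'$ has measure $[G:G']$. The sum is the time $t$ correlation on $\mathcal Q'$ of the bounded functions $\sum_{\psi\in G'}1_{\psi E}$ and $\sum_{\psi\in G'}1_{\psi aE'}$. So we must show that the flow on $\mathcal Q'$ is mixing. By the Howe–Moore theorem [HM], an ergodic action of $\mathrm{SL}(2,\mathbb R)$ preserving a finite measure is mixing. It therefore suffices to show that the flow on $\mathcal Q'$ is ergodic.

By (A), a flow-invariant subset of $\mathcal Q'$ of positive measure projects to a conull subset of $\mathcal Q$, so it has measure at least $1$. Hence there are finitely many ergodic components.

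Let $f\in C_c(\mathcal Q')$, and lift it to a scale-invariant function on $M$. The lift is uniformly continuous for $d$, because it is invariant under a group of isometries acting cocompactly on its support. On a conull set $Z$, the forward and backward Birkhoff averages of $f$ agree and take only finitely many values.

Choose $\varepsilon>0$ smaller than all gaps between these values. Choose $r$ so that $f$ differs by at most $\varepsilon$ at points within distance $r$. By (2), two points of $Z$ in an $r$-box have the same average if they have the same $x$ or the same $y$. By (F), the average is almost everywhere constant on each $r$-box. Since $M$ is connected, it is almost everywhere constant. This holds for all $f$, which proves ergodicity. ∎

## 5. Eigenvalues: proof of part (1)

For $1\le k\le g$, put $s_k=\kappa_1+\dots+\kappa_k$. Let $r_k(\varphi)$ be the spectral radius of $\varphi$ on $\bigwedge^kH^1(S;\mathbb R)$. It is the product of the $k$ largest moduli of eigenvalues of $\varphi$ on $H^1(S;\mathbb R)$.

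**Proposition 3.** *Fix $k$ and $\varepsilon>0$, and let $B_t=\{\varphi:|\log r_k(\varphi)-s_kt|>\varepsilon t\}$. Every point of $M_1$ has a neighbourhood $V$ with $m_t(V,B_t)\to0$ as $t\to+\infty$.*

*Proof.* Write $s=s_k$ and $\Lambda=\bigwedge^kH^1(S;\mathbb R)$. Let $|\cdot|_q$ be the Hodge norm on $\Lambda$. It is continuous and scale-invariant in $q$, and $|\varphi v|_{\varphi q}=|v|_q$. By (B), the top exponent $s$ on $\Lambda$ is simple. We may assume that $\varepsilon$ is smaller than the gap to the next exponent.

Oseledets' theorem gives a conull set $Z\subset M$, invariant under $G$, the flow and rescaling, on which the limits
$$\chi^\pm(q,v)=\lim_{t\to\pm\infty}\frac1t\log|v|_{\Phi^tq}\qquad(v\ne0)$$
exist. It also gives a measurable splitting $\Lambda=L(q)\oplus N(q)$ into a line and a hyperplane, characterized for $v\neq0$ by
$$v\in L(q)\iff\chi^-(q,v)=s,\qquad v\in N(q)\iff\chi^+(q,v)<s.$$
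Outside $N(q)$ we have $\chi^+=s$. The splitting is $G$-equivariant and is unchanged by the flow and by rescaling. By Poincaré recurrence, we may assume that all points of $Z$ are recurrent in $M/G$ in both time directions.

Around the given point, take an $r$-box $\Omega$ whose closed $r$-neighbourhood $\Omega'$ is compact. Put $V=\pi\Omega$.

*Step 1: $L(q')\not\subset N(q)$ for almost every $(q,q')\in V\times V$.*

Let $(x,y),(x,y')\in Z\cap\Omega$. There are $t_n\to+\infty$ and $\varphi_n\in G$ with $\Phi^{t_n}(x,y)\in\varphi_n\Omega$. By (2), $\Phi^{t_n}(x,y')\in\varphi_n\Omega'$. The Hodge norms at these two points are therefore comparable, uniformly in $n$. So the two forward exponents of each vector agree, and $N(x,y)=N(x,y')$. In the same way, $L(x,y')=L(x',y')$ whenever both points lie in $Z\cap\Omega$.

By (F), for almost every pair,
$$L(x',y')=L(x,y')\not\subset N(x,y')=N(x,y).$$
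Scale invariance transfers this statement from $\Omega$ to $V$.

*Step 2: a trace estimate.*

Fix a Euclidean norm $|\cdot|$ on $\Lambda$. Let $P_q$ be the projection onto $L(q)$ along $N(q)$, and let $v_q$ be a unit vector in $L(q)$. Put $\theta(q,q')=|P_qv_{q'}|$. By Step 1, $\theta>0$ almost everywhere on $V\times V$.

Suppose $q\in Z\cap V$ and $\Phi^tq=\varphi q'$ with $q'\in V$. Let $A$ be the action of $\varphi^{-1}$ on $\Lambda$. Then $AL(q)=L(q')$ and $|Av|_{q'}=|v|_{\Phi^tq}$. The norms $|\cdot|_{q'}$ for $q'\in V$ are uniformly comparable to $|\cdot|$. Apply the limits $\chi^+$ to $v_q$ and to a basis of $N(q)$. This gives a measurable threshold $T(q)<\infty$, independent of $\varphi$ and $q'$, such that for $t\ge T(q)$,
$$\|A\|\le e^{(s+\varepsilon)t},\qquad |Av_q|\ge e^{(s-\varepsilon/2)t},\qquad\|A(1-P_q)\|\le e^{(s-\varepsilon)t}.$$
Since $P_q$ has rank one,
$$|\operatorname{tr}(AP_q)|=|P_qAv_q|=\theta(q,q')\,|Av_q|.$$
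The spectral radius of $A$ is $r_k(\varphi)$, and it lies between $|\operatorname{tr}A|/\dim\Lambda$ and $\|A\|$. Hence
$$\frac{\theta(q,q')}{\dim\Lambda}\,e^{(s-\varepsilon/2)t}-e^{(s-\varepsilon)t}\ \le\ r_k(\varphi)\ \le\ e^{(s+\varepsilon)t}. \tag{4}$$

*Step 3: mixing.*

The function $\theta$ is a continuous function of the pair of measurable maps $(P_q,P_{q'})$. So the conull set $\{\theta>0\}$ is a countable union of Borel rectangles $E_j\times E_j'$, on each of which $\theta$ has a positive lower bound. After subdividing, we may assume that the rectangles are disjoint and that $T$ is bounded on each $E_j$.

Fix $n$. For large $t$, (4) shows that $E_j\cap\Phi^{-t}\varphi E_j'$ is empty for all $j\le n$ and all $\varphi\in B_t$. Therefore
$$m_t(V,B_t)\le m_t(V,G)-\sum_{j\le n}\sum_{\varphi\in G}\lambda(E_j\cap\Phi^{-t}\varphi E_j').$$
By Lemma 2 with $G'=G$, the right side tends to $\lambda(V)^2-\sum_{j\le n}\lambda(E_j)\lambda(E_j')$. This tends to $0$ as $n\to\infty$. ∎

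**Proof of part (1).** Let $B$ be the conjugation-invariant set of $\varphi\in G$ such that, for some $k$,
$$|\log r_k(\varphi)-s_k\log r_1(\varphi)|\ge\tfrac\varepsilon2\log r_1(\varphi).$$
Choose $\varepsilon'>0$ with $(1+g)\varepsilon'<\frac\varepsilon2(1-\varepsilon')$. Recall that $s_1=1$ and $s_k\le g$. So if $t>0$ and $|\log r_k(\varphi)-s_kt|\le\varepsilon't$ for all $k$, then $\varphi\notin B$. By Proposition 3, $B$ is negligible.

By Proposition 1, typical orbits have no representative in $B$. A representative of $\gamma$ has $\log r_1=\ell(\gamma)$. So typical orbits satisfy
$$|\alpha_1(\gamma)+\dots+\alpha_k(\gamma)-s_k|<\varepsilon/2\qquad(1\le k\le g).$$
Taking consecutive differences proves part (1). ∎

## 6. Monodromy modulo primes

Write $\langle\ ,\ \rangle$ for the intersection form, and $T_c(v)=v+\langle v,c\rangle c$ for the transvection along $c$.

**Lemma 4.** *There are classes $c_0,\dots,c_n\in H_1(S;\mathbb Z)$ spanning $H_1(S;\mathbb R)$, with $\langle c_{j-1},c_j\rangle\neq0$ for $1\le j\le n$, such that each $T_{c_j}$ is induced by an element of $G$.*

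*Proof.* Form a graph whose vertices are the homology classes of oriented core curves of flat cylinders on surfaces in $M$. Join two classes when their intersection number is nonzero. Shearing a cylinder through a full turn gives a path in $M$ from a surface to its image under the Dehn twist about the core. So this twist lies in $G$, and $T_c$ is induced by $G$ for every vertex $c$. It suffices to find a connected component of the graph that spans $H_1(S;\mathbb R)$, since we can then take a walk through a basis.

The points $q\in M$ with periods in $\mathbb Q+i\mathbb Q$ are dense, and they are square-tiled. On such a surface each row and each column of squares is a cylinder. Orient rows to the right and columns upward. All crossings then have the same sign, so a row and a column that share a square are adjacent in the graph. Two squares with a common side share a row or a column. Since $S$ is connected, all rows and columns of $q$ lie in one component $C_q$.

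The sum of the rows is Poincaré dual to a nonzero multiple of the absolute class $[\operatorname{Im}q]$. So the span of $C_q$ contains the dual of $[\operatorname{Im}q]$.

The span of each $C_q$ contains a symplectic plane, and different components have orthogonal spans. Hence there are at most $g$ different components $C_q$. The union of their spans is closed, so it contains the dual of $[\operatorname{Im}q]$ for every $q\in M$. These duals fill a nonempty open set. Finitely many proper subspaces cannot cover such a set, so some $C_q$ spans. ∎

The next lemma is classical; compare [McL]. We give a direct proof.

**Lemma 5.** *Let $p\ge5$ be prime. Suppose $c_0,\dots,c_n$ span the symplectic space $\mathbb F_p^{2g}$ and $\langle c_{j-1},c_j\rangle\ne0$ for $1\le j\le n$. Then the $T_{c_j}$ generate $\mathrm{Sp}(2g,\mathbb F_p)$.*

*Proof.* Let $J$ be the group they generate, and let $\mathcal T=\{v:T_v\in J\}$. The symplectic group is generated by transvections, so it suffices to show that $\mathcal T$ is the whole space. As $\mathcal T$ contains the $c_j$, we need only show that it is a subspace.

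The set $\mathcal T$ is $J$-invariant. It is closed under scalars, since $T_{av}=T_v^{a^2}$. If $u,v\in\mathcal T$ and $\langle u,v\rangle\ne0$, then a power of $T_v$ sends $u$ to $u+v$, so $u+v\in\mathcal T$.

It remains to add $u,v\in\mathcal T$ with $\langle u,v\rangle=0$. We may assume that $u$, $v$ and $u+v$ are nonzero. For $a\in\mathbb F_p^n$ put
$$w(a)=T_{c_n}^{a_n}\cdots T_{c_1}^{a_1}c_0\in\mathcal T .$$
This is a polynomial of degree at most one in each $a_j$. For $0\le j\le n$, the coefficient of $a_1\cdots a_j$ is $\langle c_0,c_1\rangle\cdots\langle c_{j-1},c_j\rangle c_j$. These coefficients span the space. Hence
$$\langle u,w(a)\rangle\,\langle v,w(a)\rangle\,\langle u+v,w(a)\rangle$$
is a nonzero polynomial. Its degree in each variable is at most $3<p$, so it is nonzero at some $a\in\mathbb F_p^n$.

For this $w=w(a)$, the previous case gives $u+w\in\mathcal T$ and $v-w\in\mathcal T$. Also
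$$\langle u+w,v-w\rangle=-\langle u+v,w\rangle\ne0 .$$
So their sum $u+v$ lies in $\mathcal T$. ∎

**Corollary 6.** *There is $p_0$ such that, for any distinct primes $p_1,\dots,p_m>p_0$, the homomorphism $G\to\prod_i\mathrm{Sp}(2g,\mathbb F_{p_i})$ is onto.*

*Proof.* For all large $p$, the classes of Lemma 4 satisfy the hypotheses of Lemma 5 modulo $p$. Fix $i$, and choose an integer $e$ that is $1$ modulo $p_i$ and $0$ modulo the other primes. The elements $T_{c_j}^e$ generate the $i$-th factor and are trivial in the others. ∎

## 7. Galois groups: proof of part (2)

View $W_g$ as the group of permutations of $2g$ objects that preserve a division into pairs. An element permutes the pairs in cycles. A cycle of length $d$ has sign $+1$ or $-1$ according as the $d$-th power of the element fixes or swaps the two members of a pair in that cycle. The list of lengths and signs determines the conjugacy class. We call this list a *type*.

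Suppose a matrix in $\mathrm{Sp}(2g,\mathbb F_p)$ has separable characteristic polynomial. Its roots then form $g$ pairs $\{z,z^{-1}\}$. The action of Frobenius on the roots defines the type of the matrix.

**Lemma 7.** *There is $\beta=\beta(g)>0$ such that, for all large $p$, each type is taken by a proportion at least $\beta$ of $\mathrm{Sp}(2g,\mathbb F_p)$.*

*Proof.* Fix a type $(d_j,\epsilon_j)_j$, so that $\sum d_j=g$.

For $\epsilon=\pm1$, the equation $z^{p^d}=z^{\epsilon}$ has $p^d-\epsilon$ solutions in $\overline{\mathbb F}_p^{\times}$. For all but $O(p^{d/2})$ of them, $z\ne\pm1$ and $z+z^{-1}$ has degree exactly $d$ over $\mathbb F_p$. Each remaining solution gives a Frobenius cycle of pairs of length $d$ and sign $\epsilon$, and each cycle arises from $2d$ solutions. Choosing distinct cycles for the various $j$, we get at least $\beta_1p^g$ separable monic reciprocal polynomials $f\in\mathbb F_p[X]$ of the given type. Here $\beta_1>0$ depends only on $g$, and $p$ is large.

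For such an $f$, let $\mathcal A=\mathbb F_p[X]/(f)$, with the involution $\bar X=X^{-1}$. The form
$$(a,b)\mapsto\operatorname{Tr}_{\mathcal A/\mathbb F_p}\big((X-X^{-1})\,a\bar b\big)$$
is alternating. It is nondegenerate because $f$ is separable and $X-X^{-1}$ is a unit. Multiplication by $X$ preserves the form and has characteristic polynomial $f$.

The centralizer of this element in the symplectic group is $\{u\in\mathcal A:u\bar u=1\}$. Such a $u$ is determined by its values at one root $z_j$ from each cycle, and these values satisfy $u(z_j)^{p^{d_j}}=u(z_j)^{\epsilon_j}$. So the centralizer has order at most $\prod_j(p^{d_j}+1)\le(2p)^g$. The conjugacy class therefore has proportion at least $(2p)^{-g}$. Summing over $f$ gives the lemma with $\beta=2^{-g}\beta_1$. ∎

**Proof of part (2).** Let $B$ be the set of $\varphi\in G$ whose characteristic polynomial on homology is inseparable or has Galois group smaller than $W_g$. It is invariant under conjugation. Fix $m$ distinct large primes, and let $G'$ be the kernel of the homomorphism in Corollary 6.

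Suppose that every type occurs among the reductions of $\varphi$ modulo these primes. Then its characteristic polynomial is separable. By Dedekind's theorem, Frobenius modulo a prime of separable reduction lifts to an element of the Galois group that acts in the same way on the roots. Reduction preserves the pairing $z\leftrightarrow z^{-1}$, so the Galois group meets every conjugacy class of $W_g$. By Jordan's lemma, no proper subgroup of a finite group meets every conjugacy class. Thus $\varphi\notin B$.

So each element of $B$ misses some type at all $m$ primes. By Corollary 6 and Lemma 7, the proportion of cosets of $G'$ that meet $B$ is at most $|W_g|(1-\beta)^m$. For every relatively compact Borel set $V\subset M_1$, Lemma 2 now gives
$$\limsup_{t\to\infty}m_t(V,B)\le|W_g|(1-\beta)^m\lambda(V)^2 .$$
Since $m$ is arbitrary, $B$ is negligible. By Proposition 1, typical orbits have separable characteristic polynomial with Galois group $W_g$.

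By part (1) with small $\varepsilon$, the $2g$ eigenvalues of a typical orbit also have distinct moduli. They are then real, because nonreal eigenvalues occur in complex conjugate pairs.

Take an orbit with both properties. The $g$ numbers $z+z^{-1}$, where $z$ is an eigenvalue, are distinct and real, and the Galois group permutes them transitively. One of them is $e^{\ell(\gamma)}+e^{-\ell(\gamma)}$. So the trace field is totally real of degree $g$. ∎
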